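\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathcal{I}}

\title[Vertex-transitive graphs far from Cayley graphs]{Finite vertex-transitive graphs that are far from Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eskin, Fisher and Whyte answered a question of Woess by showing that an infinite locally finite vertex-transitive graph need not be quasi-isometric to a locally finite Cayley graph. We settle the corresponding problem for finite graphs: for every $d\geq 4$, the finite connected $d$-valent vertex-transitive graphs are not uniformly quasi-isometric to Cayley graphs of bounded valency. In fact, once the quasi-isometry constant is fixed, the valency of the Cayley graph may have to exceed every power of the logarithm of the order. The proof rests on a family of $6$-valent arc-transitive graphs in which every group of automorphisms with a bounded number of orbits has order exponential in the number of vertices.
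\end{abstract}

\maketitle

\section{Introduction}

Graphs are simple, undirected and, unless we say otherwise, connected. We write $\V(\Gamma)$, $\E(\Gamma)$ and $\Aut(\Gamma)$ for the vertex set, the edge set and the automorphism group of a graph $\Gamma$. The graph is \emph{vertex-transitive} if $\Aut(\Gamma)$ is transitive on $\V(\Gamma)$, and is a \emph{Cayley graph} if some subgroup of $\Aut(\Gamma)$ is regular on $\V(\Gamma)$. For $K\geq 1$, a map $f\colon\V(\Sigma)\to\V(\Gamma)$ is a \emph{$K$-quasi-isometry} if
$$\dist(x,y)/K-K\leq \dist(f(x),f(y))\leq K\,\dist(x,y)+K$$
for all $x,y\in\V(\Sigma)$, and every vertex of $\Gamma$ is within distance $K$ of the image of $f$. If such a map exists, then $\Sigma$ is \emph{$K$-quasi-isometric} to $\Gamma$.

A basic problem about vertex-transitive graphs is to decide how far they can be from Cayley graphs. In the sense of counting, the two classes are close: Su and Xia \cite{SuXia} recently proved the McKay--Praeger conjecture that almost all finite vertex-transitive graphs are Cayley graphs. In the metric sense, the starting point is a theorem of Sabidussi \cite{Sab}. If $G\leq\Aut(\Gamma)$ is transitive and its vertex-stabilisers have order $k$, then the lexicographic product $\Gamma[\overline{K_k}]$ is a Cayley graph of $G$. This graph is $2$-quasi-isometric to $\Gamma$, but its valency is $k$ times that of $\Gamma$, and $k$ can be very large.

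For infinite graphs, Woess \cite{Woess} asked whether every locally finite vertex-transitive graph is quasi-isometric to a locally finite Cayley graph. Trofimov's work \cite{Trof} shows that this holds for graphs of polynomial growth. Diestel and Leader \cite{DL} proposed counterexamples, and these were confirmed by Eskin, Fisher and Whyte \cite{EFW}. For finite graphs the constants have to be uniform, and the problem takes the following form.

\begin{quote}
\emph{Given $d$, are there constants $K$ and $D$ such that, for every finite $d$-valent vertex-transitive graph $\Gamma$, some Cayley graph of valency at most $D$ is $K$-quasi-isometric to $\Gamma$?}
\end{quote}

(We recall this being attributed to Benjamini, but have not been able to confirm a printed source.) A positive answer would reduce the large-scale geometry of finite vertex-transitive graphs of bounded valency to that of boundedly generated finite groups. For graphs of large diameter, approximations by Cayley graphs are central to the work of Benjamini, Finucane and Tessera \cite{BFT} and of Tessera and Tointon \cite{TT}, although the additive error there may grow with the graph. In the other direction, the Diestel--Leader graphs do not yield finite counterexamples: they are not unimodular, and so are not local limits of finite graphs. Our main result answers the question in the negative.

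\begin{theorem}\label{theo:main}
Let $d\geq 4$ and $K\geq 1$. There exist $c>0$ and infinitely many finite connected $d$-valent vertex-transitive graphs $\Gamma$ such that every Cayley graph which is $K$-quasi-isometric to $\Gamma$ has valency at least $\exp\bigl((\log|\V(\Gamma)|)^c\bigr)$.
\end{theorem}

In particular, by letting $K$ grow, we obtain a single sequence of $4$-valent vertex-transitive graphs, no subsequence of which is uniformly quasi-isometric to Cayley graphs of bounded valency. The question is trivial for $d\leq 2$, so $3$ is the only valency that we leave undecided. We do not know whether the bound in Theorem~\ref{theo:main} can be improved to an exponential function of $|\V(\Gamma)|$, which is the upper bound given by Sabidussi's theorem.

Our proof starts from an idea of Hujdurovi\'c, Poto\v{c}nik and Verret \cite{HPV}. They obtain exponentially large vertex-stabilisers by letting the solutions of a system of parity conditions on a cubic graph act on the fibres of a $6$-valent graph. To see that there are many solutions, they find one of bounded support and take its translates. A large automorphism group is not enough for our purposes, since it may contain a small transitive subgroup, as it does in \cite{HPV}. We therefore make one of the parity conditions inhomogeneous. Every subgroup with few orbits then contains a solution which, in a basis depending on the subgroup, has support of size $4$. The argument of \cite{HPV} can thus be applied inside each such subgroup, with the following outcome.

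\begin{theorem}\label{theo:exp}
There exists an infinite family of finite connected $6$-valent arc-transitive graphs with the following property. For every $s\geq 1$ and all but finitely many $\Delta$ in the family, every subgroup of $\Aut(\Delta)$ with at most $s$ orbits on $\V(\Delta)$ has order at least $2^{|\V(\Delta)|/(768s)}$.
\end{theorem}

The case $s=1$ concerns minimally transitive groups, on which see \cite{XZ}. Note that a large minimally transitive group does not by itself give such a graph, since the theorem is about all transitive subgroups of the full automorphism group.

The graphs in Theorem~\ref{theo:exp} are uniformly quasi-isometric to toroidal grids, so they are not yet counterexamples. To make their structure visible at a large scale, we pass to covers of the Cartesian product $\Delta\,\square\,\Delta$ which look locally like a hyperbolic building. A rigidity theorem of Bourdon and Pajot \cite{BP} then turns a quasi-isometric Cayley graph into a group of symmetries of the cover, and Sylow's theorem brings this group back down to $\Delta$.

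Several other ingredients are borrowed. The graph $\Delta$ is a twisted Cai--F\"urer--Immerman graph \cite{CFI}. The covers come from the Magnus expansion in partially commuting variables \cite{DK}. Lifting quasi-isometries between finite quotients of a finitely presented group is familiar from the study of box spaces \cite{DelKhu}, and large primes were used to control the automorphisms of a cover by Poto\v{c}nik and Spiga \cite{PS}.

The graphs are constructed in Section~\ref{sec:graphs}. We prove Theorem~\ref{theo:exp} in Section~\ref{sec:exp} and Theorem~\ref{theo:main} in Section~\ref{sec:main}.

\section{The hexagonal torus and some graphs built on it}\label{sec:graphs}

Let $m\geq 4$ be a power of $2$ and let $e_0,e_1,e_2$ be the standard basis of $\ZZ_m^3$, indexed by $\ZZ_3$. The \emph{hexagonal torus} $\Lambda$ has as vertices the elements of $\ZZ_m^3$ with coordinate sum $0$ or $1$. Each vertex $v$ with sum $0$ is joined to $v+e_j$ by an edge of \emph{colour} $j$. Thus $\Lambda$ is a connected bipartite cubic graph of order $2m^2$. It has no $4$-cycles, because the six differences $e_j-e_k$ with $j\neq k$ are distinct. If $j,k,l$ are the three colours in any order, then a walk with colours $j,k,l,j,k,l$ is closed, so every path of length $2$ lies in a $6$-cycle.

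The group $T\cong\ZZ_m^2$ of translations by vectors with sum $0$ is semiregular on $\V(\Lambda)$ and on $\E(\Lambda)$. Together with $v\mapsto e_0-v$, it generates a vertex-transitive group preserving the colours. The cyclic shift of coordinates fixes the vertex $v_0=0$ and increases every colour by $1$. In particular, $\Lambda$ is arc-transitive.

Let $C_0=\FF_2^{\V(\Lambda)}$ and $C_1=\FF_2^{\E(\Lambda)}$, identify vertices and edges with their characteristic functions, and let $\partial\colon C_1\to C_0$ be the linear map sending each edge to the sum of its ends. Write $\E(v)$ for the set of three edges at $v$.

We now define $\Delta=\Delta_m$. Its vertices are the pairs $(v,a)$ with $v\in\V(\Lambda)$ and $a\colon\E(v)\to\FF_2$ such that
$$\sum_{e\in\E(v)}a(e)=\begin{cases}1&\text{if }v=v_0,\\0&\text{otherwise.}\end{cases}$$
Two vertices $(v,a)$ and $(w,b)$ are adjacent if $e=vw$ is an edge of $\Lambda$ and $a(e)=b(e)$, and this edge of $\Delta$ is given the colour of $e$. The four vertices with first coordinate $v$ form the \emph{fibre} above $v$. The graph $\Delta$ is $6$-valent, and from now on we denote its order by
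$$n=8m^2.$$
The edges above a given edge $e$ of $\Lambda$ form two disjoint $4$-cycles, one for each value of $a(e)$. The vertex sets of these cycles are called \emph{panels}. Each vertex lies in exactly one panel of each colour.

Let $h\in\Aut(\Lambda)$ and let $x\in C_1$ satisfy $\partial x=v_0+hv_0$. Such an $x$ exists for every $h$, as we may take the edges of a path from $v_0$ to $hv_0$. Define
$$[x,h]\colon (v,a)\mapsto\bigl(hv,\ a\circ h^{-1}+x|_{\E(hv)}\bigr).$$
The condition on $\partial x$ ensures that the image is a vertex of $\Delta$, and $[x,h]$ is then an automorphism. Composing from right to left, we have
\begin{equation}\label{eq:mult}
[x,h]\,[y,k]=[x+hy,hk].
\end{equation}

\begin{lemma}\label{lem:Delta}
The graph $\Delta$ has the following properties.
\begin{enumerate}
\item It is connected, and all its automorphisms have the form $[x,h]$.
\item It is arc-transitive, its colour-preserving automorphisms are transitive on $\V(\Delta)$, and it has an automorphism $\theta$ increasing every colour by $1$.
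\item A permutation of $\V(\Delta)$ which maps each panel to a panel of the same colour is an automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two distinct vertices in the same fibre agree on exactly one edge, so they have exactly two common neighbours. As $\Lambda$ is connected, it follows that $\Delta$ is connected. Two vertices in different fibres have at most one common neighbour, since $\Lambda$ has no $4$-cycles and a vertex in a given fibre is determined by two of its three values. Every automorphism of $\Delta$ therefore permutes the fibres and induces an automorphism of $\Lambda$. After multiplying by a suitable $[x,h]$, we may assume that it fixes every fibre. Set $y(e)=1$ if it swaps the two panels above $e$, and $y(e)=0$ otherwise. It then maps $(v,a)$ to $(v,a+y|_{\E(v)})$, so $\partial y=0$ and it equals $[y,1]$.

(2) Let $e=vw$ be an edge of $\Lambda$. The arcs of $\Delta$ above $(v,w)$ form a $3$-dimensional affine space of functions on $\E(v)\cup\E(w)$, on which the automorphisms $[y,1]$ act by translation. Take a $6$-cycle through $e$, a $6$-cycle through the other two edges at $v$, and a $6$-cycle through the other two edges at $w$. Since $6$-cycles in $\Lambda$ have no chords, their restrictions to $\E(v)\cup\E(w)$ are linearly independent. Hence the automorphisms $[y,1]$ are transitive on the arcs above $(v,w)$. All three claims now follow from the corresponding properties of $\Lambda$.

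(3) Call a set of three vertices \emph{rainbow} if its three pairs lie in panels of three different colours. Any three vertices of a fibre form a rainbow set. Conversely, as $\Lambda$ has no triangles, a rainbow set lies above a single vertex or above the two ends of an edge. The latter is impossible, since two of its pairs would lie only in panels having the colour of that edge. The permutation thus preserves the partition into fibres. It is an automorphism because two vertices are adjacent precisely when they lie in a common panel and in different fibres.
\end{proof}

Next, let $Y=\Delta\,\square\,\Delta$. We give the edges of $Y$ \emph{labels} in $\ZZ_6$: an edge of colour $j$ has label $2j$ if it changes the first coordinate, and label $2j+1$ if it changes the second. For $y=(u,w)\in\V(Y)$, let $y_i=u$ if $i$ is even and $y_i=w$ if $i$ is odd, so that an edge with label $i$ changes $y_i$. Consider the group
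$$W=\langle g_i\ (i\in\ZZ_6)\mid g_i^4=1,\ g_ig_{i+1}=g_{i+1}g_i\rangle,$$
and let $X$ be the infinite $12$-valent graph with vertex set $W$ in which $w$ is joined to $wg_i$ by an edge with label $i$. The group $W$ acts on $X$ by left multiplication. In $X$, in $Y$, and in the covers of $Y$ below, the edges with label $i$ form disjoint $4$-cycles, whose vertex sets we call \emph{$i$-panels}.

Orient the $4$-cycle on each panel of $\Delta$ arbitrarily, and let $yg_i$ be obtained from $y\in\V(Y)$ by moving one step forward along an edge with label $i$. Since $g_i$ and $g_{i+1}$ act on different coordinates, this defines a transitive right action of $W$ on $\V(Y)$. Hence $Y\cong\Pi\backslash X$ as labelled graphs, where $\Pi$ is the stabiliser in $W$ of a fixed vertex $o$ of $Y$.

We now construct covers of $Y$ which agree with $X$ on large balls. Let $r\geq 2$ be an integer and let $\ell$ be a prime. Take the monoid generated by symbols $Z_{i,u}$, with $i\in\ZZ_6$ and $u\in\V(\Delta)$, subject only to the relations
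$$Z_{i,u}Z_{i+1,w}=Z_{i+1,w}Z_{i,u}.$$
Form its algebra over $\FF_\ell$, and factor out the monomials of degree greater than $r$. The elements with constant term $1$ form an $\ell$-group $U$ of order at most $\ell^{(6n)^{r+1}}$. To an arc $(y,y')$ of $Y$ with label $i$, assign the voltage
$$\zeta(y,y')=(1+Z_{i,y_i})^{-1}(1+Z_{i,y'_i})\in U.$$
The derived graph has vertex set $\V(Y)\times U$, with $(y,\eta)$ joined to $(y',\eta\,\zeta(y,y'))$ by an edge with label $i$. It need not be connected, and we let $\Theta=\Theta(m,r,\ell)$ be the component containing $(o,1)$.

\begin{lemma}\label{lem:Theta}
The graph $\Theta$ has the following properties.
\begin{enumerate}
\item The automorphisms of $\Theta$ which add a constant to all labels act transitively on $\V(\Theta)\times\ZZ_6$.
\item As labelled graphs, $\Theta\cong N\backslash X$, where $N$ is a normal subgroup of $\Pi$ and $\Pi/N$ is isomorphic to a subgroup of $U$.
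\item Every non-identity element of $N$ moves every vertex of $X$ a distance greater than $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\alpha$ and $\beta$ be colour-preserving automorphisms of $\Delta$. The automorphism $(u,w)\mapsto(\alpha u,\beta w)$ of $Y$ preserves labels. We associate with it the automorphism of $U$ given by
$$Z_{i,u}\mapsto Z_{i,\alpha u}\quad(i\text{ even}),\qquad Z_{i,u}\mapsto Z_{i,\beta u}\quad(i\text{ odd}).$$
The automorphism $(u,w)\mapsto(\theta w,u)$ of $Y$ increases labels by $1$, and with it we associate
$$Z_{i,u}\mapsto Z_{i+1,u}\quad(i\text{ even}),\qquad Z_{i,u}\mapsto Z_{i+1,\theta u}\quad(i\text{ odd}).$$
In each case, the automorphism of $U$ maps the voltage of an arc to the voltage of its image, so the pair acts on the derived graph. The group $U$ also acts on the derived graph, by left multiplication. By Lemma~\ref{lem:Delta}(2), these automorphisms generate a group which is transitive on pairs consisting of a vertex and a label. Its stabiliser of the component $\Theta$ gives the claim.

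(2) Set $(y,\eta)g_i=(yg_i,\eta\,\zeta(y,yg_i))$. The voltages around an $i$-panel cancel, so $g_i^4$ acts trivially. The voltage $\zeta(y,yg_i)$ depends only on $y_i$, which is not changed by $g_{i\pm1}$, and it commutes with the voltages of arcs with label $i\pm1$. We thus have a right action of $W$, and $\Theta\cong N\backslash X$, where $N$ is the stabiliser of $(o,1)$. An element of $\Pi$ acts on $\{o\}\times U$ as right multiplication by an element of $U$. This defines a homomorphism $\Pi\to U$ with kernel $N$.

(3) If $\nu\in N$ and $x\in W$, then $x^{-1}\nu x$ fixes a vertex of $\Theta$, and its word length is $\dist(x,\nu x)$. It therefore suffices to show that an element $w\neq 1$ of word length at most $r$ fixes no vertex $(y,\eta)$.

Write $w=h_1\cdots h_k$ with $h_t\in\langle g_{i_t}\rangle$ and $k$ as small as possible, so that $1\leq k\leq r$. By minimality, each $h_t$ is non-trivial, and the word $i_1\cdots i_k$ is \emph{reduced}: no sequence of swaps of neighbouring entries that differ by $\pm1$ brings two equal entries together. We have $(y,\eta)w=(yw,\eta\,\zeta_1\cdots\zeta_k)$, where
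$$\zeta_t=(1+Z_{i_t,u_t})^{-1}(1+Z_{i_t,u'_t})=1+Z_{i_t,u'_t}-Z_{i_t,u_t}+\cdots$$
for some $u_t\neq u'_t$. The omitted terms have degree at least $2$ and involve only symbols with first index $i_t$.

Consider the coefficient of $Z_{i_1,u'_1}\cdots Z_{i_k,u'_k}$ in $\zeta_1\cdots\zeta_k$. A product using an omitted term has two neighbouring symbols with equal first index, and so does not contribute, as $i_1\cdots i_k$ is reduced. A contributing product therefore takes exactly one symbol from each $\zeta_t$. The relations never change the order of the symbols with a given first index, so the symbol taken from $\zeta_t$ must be $Z_{i_t,u'_t}$. The coefficient is thus $1$, and $\zeta_1\cdots\zeta_k\neq1$.
\end{proof}

Finally, let $\Gamma(m,r,\ell)$ be the graph with vertex set $\V(\Theta)\times\ZZ_6$ in which $(y,i)$ is adjacent to $(y,i\pm1)$, and to $(y',i)$ whenever $yy'$ is an edge of $\Theta$ with label $i$. This graph is connected and $4$-valent, and it is vertex-transitive by Lemma~\ref{lem:Theta}(1). If $y$ and $y'$ are at distance $t$ in $\Theta$, then the distance between $(y,i)$ and $(y',i')$ lies between $t$ and $4t+3$. The projection to $\Theta$ is thus a $4$-quasi-isometry.

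\section{Proof of Theorem~\ref{theo:exp}}\label{sec:exp}

We show that the graphs $\Delta_m$ have the required property. Let $m>48s$ and let $G\leq\Aut(\Delta_m)$ have at most $s$ orbits on vertices. By Lemma~\ref{lem:Delta}(1), $G$ induces a group $\overline G\leq\Aut(\Lambda)$. This group also has at most $s$ orbits, so $|\overline G|\geq 2m^2/s$. By Tutte's theorem \cite{Tutte}, a vertex-stabiliser in a finite cubic arc-transitive graph has order at most $48$, so $T$ has index at most $96$ in $\Aut(\Lambda)$. Hence $H=\overline G\cap T$ satisfies
$$|H|\geq\frac{m^2}{48s}>m.$$
In particular, $H$ is a non-cyclic subgroup of $\ZZ_m^2$. Writing it multiplicatively, we have $H=\langle t_1\rangle\times\langle t_2\rangle$ with $t_1,t_2\neq1$. Choose elements $\gamma_1=[x_1,t_1]$ and $\gamma_2=[x_2,t_2]$ of $G$.

We have no control over the supports of $x_1$ and $x_2$. However, we claim that the $2|H|$ vectors $tx_1$ and $tx_2$, with $t\in H$, are linearly independent over $\FF_2$.

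Let $R=\FF_2H$ and let $J$ be its augmentation ideal. As $H$ is an abelian $2$-group, $R$ is a commutative local ring with maximal ideal $J$. Under the standard isomorphism $J/J^2\cong H/H^2$, the element $1+t$ corresponds to $t$, so $1+t_1$ and $1+t_2$ are linearly independent modulo $J^2$. Since $H$ is semiregular on vertices and on edges, $C_0$ and $C_1$ are free $R$-modules. Choose representatives for the orbits of $H$ on $\V(\Lambda)$, with $v_0$ among them, and let $\varepsilon\colon C_0\to R$ be the $R$-linear map sending each representative to $1$. It sends every vertex to an element of $H$, so
$$\varepsilon\partial(C_1)\subseteq J,\qquad\text{while}\qquad\varepsilon\partial x_i=\varepsilon(v_0+t_iv_0)=1+t_i.$$
If $\lambda_1x_1+\lambda_2x_2\in JC_1$ with $\lambda_1,\lambda_2\in\FF_2$, then applying $\varepsilon\partial$ gives $\lambda_1(1+t_1)+\lambda_2(1+t_2)\in J^2$, and hence $\lambda_1=\lambda_2=0$. Thus $x_1$ and $x_2$ are linearly independent in $C_1/JC_1$. By Nakayama's lemma, they are part of an $R$-basis of $C_1$, which proves the claim.

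Let $\Omega=\{tx_1,tx_2\mid t\in H\}$. For a vector in the span of $\Omega$, we now take its \emph{support} with respect to the basis $\Omega$. By (\ref{eq:mult}), we have $\gamma_1\gamma_2(\gamma_2\gamma_1)^{-1}=[z,1]$, where
$$z=x_1+t_1x_2+x_2+t_2x_1.$$
The support of $z$ has size $4$. Conjugating $[z,1]$ by an element of $G$ which induces $t\in H$ gives $[tz,1]$. So the subspace $E=\{x\in C_1\mid \partial x=0,\ [x,1]\in G\}$ contains all the translates $tz$, and their supports cover $\Omega$.

We can now argue as in \cite{HPV}. Choose translates of $z$ one at a time, each having in its support an element of $\Omega$ not covered by the earlier ones, until $\Omega$ is covered. The chosen vectors are linearly independent, and there are at least $|\Omega|/4$ of them. Therefore
$$\dim E\geq\frac{|H|}{2}\geq\frac{m^2}{96s}=\frac{n}{768s}.$$
Since $|G|\geq|E|$, Theorem~\ref{theo:exp} follows.

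\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

Let $\BB$ be Bourdon's building $I_{6,4}$. We use the following facts from \cite{Bou}. The space $\BB$ is a locally finite $\mathrm{CAT}(-1)$ complex whose $2$-cells, called \emph{chambers}, are regular right-angled hyperbolic hexagons. Every side lies in four chambers, and every point lies in an isometrically embedded hyperbolic plane. The sides are labelled by $\ZZ_6$, in cyclic order around each chamber, and the sides at any corner carry just two labels. The group $W$ acts on $\BB$ by label-preserving isometries and is regular on the chambers. When the chambers are identified with $W=\V(X)$, the four chambers on a side with label $i$ form an $i$-panel. In particular, the map sending a vertex of $X$ to the centre of its chamber is a quasi-isometry. We also use the following deep result.

\begin{theorem}[Bourdon and Pajot \cite{BP}]\label{theo:BP}
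Every quasi-isometry from $\BB$ to itself is at finite distance from an isometry.
\end{theorem}

Here the distance between two maps is the supremum of the distances between their values at the same point.

Let $\II$ be the isometry group of $\BB$. The sides make up the set where $\BB$ is not locally a surface, so $\II$ permutes the chambers and the sides. It therefore acts on $\V(X)$, mapping panels to panels. As panels have diameter $2$ in $X$, its elements are $2$-Lipschitz. On each chamber, an isometry permutes the labels by a symmetry of the hexagon. This symmetry is the same for two chambers sharing a side, since it is determined by the effect on that side and its two corners. It is hence the same for all chambers, and the label-preserving isometries form a subgroup of index at most $12$ in $\II$.

We need a uniform version of Theorem~\ref{theo:BP}, which follows by a standard argument.

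\begin{lemma}\label{lem:uniform}
Two elements of $\II$ which are at finite distance as maps of $\V(X)$ are equal. Moreover, for every $K$ there exists $M$ such that every $K$-quasi-isometry of $X$ is within distance $M$ of an element of $\II$.
\end{lemma}

\begin{proof}
It suffices to prove the corresponding statements for $\BB$. By Theorem~\ref{theo:BP}, after composing with an isometry, we are reduced to considering a $K$-quasi-isometry $\psi$ of $\BB$ at finite distance from the identity. Let $x\in\BB$, and choose perpendicular geodesic lines $L_1$ and $L_2$ through $x$ in a hyperbolic plane. Then $\psi(L_j)$ is a quasi-geodesic with the same ends as $L_j$. By the stability of quasi-geodesics \cite[Chapter~III.H]{BH}, there are points $x_j\in L_j$ within distance $M_0$ of $\psi(x)$, where $M_0$ depends only on $K$. As the lines are perpendicular, $\dist(x,x_1)\leq\dist(x_1,x_2)\leq 2M_0$, and so $\dist(x,\psi(x))\leq3M_0$.

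If $\psi$ is an isometry, then $\psi(L_j)=L_j$, because a geodesic line in a $\mathrm{CAT}(-1)$ space is determined by its ends. Hence $\psi(x)=x$.
\end{proof}

The next lemma transfers this rigidity to the finite graphs $\Theta$.

\begin{lemma}\label{lem:action}
For every $K$ there exist integers $s\geq1$ and $r\geq2$ such that the following holds for all $m$ and $\ell$. If a Cayley graph of finite valency $D$ is $K$-quasi-isometric to $\Theta=\Theta(m,r,\ell)$, then there is a group of permutations of $\V(\Theta)$ which
\begin{itemize}
\item maps $i$-panels to $i$-panels for every $i$,
\item has at most $s$ orbits, and
\item has all its vertex-stabilisers of order at most $(D+1)^s$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Theta=N\backslash X$ as in Lemma~\ref{lem:Theta}, and let $p\colon X\to\Theta$ be the covering projection. The constants below depend only on $K$, and not on $r$. We take $r$ large compared with all of them.

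We begin with an observation. Suppose that $\chi\colon\V(X)\to\V(X)$ is $L$-Lipschitz, that $p\chi$ is within distance $L$ of $p$, and that $r\geq3L+1$. Then
\begin{equation}\label{eq:deck}
\chi\text{ is within distance }L\text{ of an element of }N.
\end{equation}
Indeed, for each $x$ choose $\nu_x\in N$ with $\dist(\chi(x),\nu_xx)\leq L$. If $x$ and $y$ are adjacent, then $\dist(\nu_xx,\nu_yx)\leq3L+1$, so $\nu_x=\nu_y$ by Lemma~\ref{lem:Theta}(3). Thus $\nu_x$ does not depend on $x$.

Let $\overline\II$ be the group induced on $\V(\Theta)$ by the normaliser of $N$ in $\II$. Its elements are $2$-Lipschitz. By (\ref{eq:deck}) and Lemma~\ref{lem:uniform}, if $L\geq2$ and $r\geq3L+1$, then
\begin{equation}\label{eq:unique}
\text{no non-trivial element of }\overline\II\text{ is within distance }L\text{ of the identity.}
\end{equation}

We next show that, given $K_0$, every $K_0$-quasi-isometry $\varphi$ of $\Theta$ is within distance $M_1=M_1(K_0)$ of an element of $\overline\II$, provided that $r$ is large. There are a map $\psi\colon\V(\Theta)\to\V(\Theta)$ and a constant $L=L(K_0)\geq 1$ such that $\varphi$ and $\psi$ are $L$-Lipschitz, and $\varphi\psi$ and $\psi\varphi$ are within distance $L$ of the identity. Extend $\varphi$ to a continuous map of $\Theta$ by sending edges to shortest paths. The fundamental group of the graph $X$ is normally generated by $4$-cycles, as the defining relators of $W$ have length $4$. The map $\varphi p$ sends these to closed walks of length at most $4L\leq r$, which lift to closed walks in $X$ by Lemma~\ref{lem:Theta}(3). Hence $\varphi p$ lifts to a map $\tilde\varphi\colon X\to X$ with $p\tilde\varphi=\varphi p$, and $\tilde\varphi$ is $L$-Lipschitz on vertices. For $\nu\in N$, the map $\tilde\varphi\nu$ is another lift of $\varphi p$, so $\tilde\varphi\nu=\nu'\tilde\varphi$ for some $\nu'\in N$.

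Define $\tilde\psi$ in the same way. By (\ref{eq:deck}), each of $\tilde\psi\tilde\varphi$ and $\tilde\varphi\tilde\psi$ is within distance $L^2$ of an element of $N$. It follows that $\tilde\varphi$ is a quasi-isometry of $X$ with constant depending only on $K_0$. By Lemma~\ref{lem:uniform}, it is within distance $M_1=M_1(K_0)$ of some $a\in\II$. For $\nu$ and $\nu'$ as above, $a\nu$ and $\nu'a$ are at finite distance, and hence equal. Thus $aNa^{-1}\leq N$. Both groups are semiregular on $\V(X)$ with the same finite number of orbits, so $aNa^{-1}=N$. The element of $\overline\II$ induced by $a$ is within distance $M_1$ of $\varphi$, as required.

Now let $\Sigma$ be a Cayley graph of valency $D$, whose vertex set is a group $G$ acting by left multiplication, and let $f\colon G\to\V(\Theta)$ be a $K$-quasi-isometry. Choose $f'\colon\V(\Theta)\to G$ with $ff'$ within distance $K$ of the identity. For $g\in G$, the map $y\mapsto f(gf'(y))$ is a $K_0$-quasi-isometry of $\Theta$, with $K_0$ depending only on $K$. We therefore find elements $a_g\in\overline\II$ and a constant $M_2$ such that
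$$\dist\bigl(a_gf(h),f(gh)\bigr)\leq M_2\qquad\text{for all }g,h\in G.$$
It follows that $a_ga_h$ and $a_{gh}$ are within distance $4M_2$ on the image of $f$, and within distance $4M_2+4K$ on $\V(\Theta)$. By (\ref{eq:unique}), applied with $L=8(M_2+K)$, they are equal. So $g\mapsto a_g$ is an action of $G$.

Let $y\in\V(\Theta)$ and choose $h\in G$ with $\dist(y,f(h))\leq K$. Then $a_h^{-1}y$ is within distance $2(M_2+K)$ of $f(1)$. As $\Theta$ is $12$-valent, $G$ has at most $13^{2(M_2+K)}$ orbits. If $a_gy=y$, then $\dist(f(gh),f(h))\leq M_2+3K$, so $gh$ is within distance $K(M_2+4K)$ of $h$ in $\Sigma$. The stabiliser of $y$ thus has order at most $(D+1)^{K(M_2+4K)}$. The label-preserving elements among the $a_g$ form a subgroup of index at most $12$, which has the required properties for a suitable $s=s(K)$.
\end{proof}

We can now prove Theorem~\ref{theo:main}. Fix $d\geq4$ and $K\geq1$. Let $\Gamma$ be the Cartesian product of $\Gamma(m,r,\ell)$ with the $(d-4)$-dimensional cube, where the parameters are chosen below. This is a connected $d$-valent vertex-transitive graph. A graph which is $K$-quasi-isometric to $\Gamma$ is $K'$-quasi-isometric to $\Theta=\Theta(m,r,\ell)$, where $K'$ depends only on $K$ and $d$. Let $s$ and $r$ be given by Lemma~\ref{lem:action} for $K'$. Let $m$ be a sufficiently large power of $2$, recall that $n=8m^2$, and choose a prime $\ell$ with $2^n<\ell<2^{n+1}$.

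Suppose that a Cayley graph of finite valency $D$ is $K$-quasi-isometric to $\Gamma$, and put $b=(D+1)^s$. We claim that
\begin{equation}\label{eq:b}
b>2^{n/(1000s)}.
\end{equation}
Assume otherwise. Since $n$ is large, we then have $sb^s<\ell$ and $bn^2<\ell$.

Let $A$ be the group of all permutations of $\V(\Theta)$ which map $i$-panels to $i$-panels for every $i$, and let $G\leq A$ be the group given by Lemma~\ref{lem:action}. By Lemma~\ref{lem:Theta}(2), $P=\Pi/N$ acts on $\Theta$ as a semiregular $\ell$-subgroup of $A$, with quotient $Y$. In particular, $|\V(\Theta)|=n^2|P|$. An element of $A$ of order $\ell$ fixing a vertex would fix pointwise each panel containing that vertex, and hence would fix every vertex by connectedness. So all $\ell$-subgroups of $A$ are semiregular. Since $n$ is a power of $2$, it follows that $P$ is a Sylow $\ell$-subgroup of $A$.

Let $b_1,\ldots,b_t$ be the orders of the stabilisers in $G$ of representatives of its orbits, so that $t\leq s$ and $b_j\leq b$. Counting vertices gives $n^2|P|=\sum_j|G|/b_j$, that is,
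$$n^2|P|\,b_1\cdots b_t=|G|\sum_{j=1}^t\prod_{k\neq j}b_k.$$
The sum on the right is a positive integer not exceeding $sb^s<\ell$. Hence $|P|$ divides $|G|$, and after replacing $G$ by a conjugate in $A$ we may assume that $P\leq G$. Moreover, $|G|\leq b\,|\V(\Theta)|$, so $|G:P|\leq bn^2<\ell$. By Sylow's theorem, $P$ is normal in $G$.

The group $G/P$ now acts on $\V(Y)=\V(\Delta)\times\V(\Delta)$ with at most $s$ orbits, mapping $i$-panels to $i$-panels. It permutes the sets $\{u\}\times\V(\Delta)$, since these are the classes of the equivalence relation generated by the panels with odd label. It therefore acts on $\V(\Delta)$, again with at most $s$ orbits. The panels of colour $j$ in $\Delta$ are the projections of the $2j$-panels of $Y$, so this action is by automorphisms, by Lemma~\ref{lem:Delta}(3). Theorem~\ref{theo:exp} gives
$$2^{n/(768s)}\leq|G:P|\leq bn^2\leq n^2\,2^{n/(1000s)},$$
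which is false for large $n$. This proves (\ref{eq:b}), and so
$$D+1>2^{n/(1000s^2)}.$$

On the other hand, $|\V(\Gamma)|=6\cdot2^{d-4}n^2|P|$ and $|P|\leq|U|\leq2^{(n+1)(6n)^{r+1}}$, so that $\log|\V(\Gamma)|\leq n^{r+3}$ for large $n$. Setting $c=1/(r+4)$, we have $(\log|\V(\Gamma)|)^c=o(n)$, and hence
$$D\geq\exp\bigl((\log|\V(\Gamma)|)^c\bigr)$$
for all sufficiently large $m$. As $|\V(\Gamma)|$ tends to infinity with $m$, we obtain infinitely many graphs, and Theorem~\ref{theo:main} is proved.

\begin{thebibliography}{99}

\bibitem{BFT} I.~Benjamini, H.~Finucane and R.~Tessera, On the scaling limit of finite vertex transitive graphs with large diameter, \emph{Combinatorica} \textbf{37} (2017), 333--374.

\bibitem{Bou} M.~Bourdon, Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow, \emph{Geom. Funct. Anal.} \textbf{7} (1997), 245--268.

\bibitem{BP} M.~Bourdon and H.~Pajot, Rigidity of quasi-isometries for some hyperbolic buildings, \emph{Comment. Math. Helv.} \textbf{75} (2000), 701--736.

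\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, Berlin, 1999.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer and N.~Immerman, An optimal lower bound on the number of variables for graph identification, \emph{Combinatorica} \textbf{12} (1992), 389--410.

\bibitem{DelKhu} T.~Delabie and A.~Khukhro, Coarse fundamental groups and box spaces, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{150} (2020), 1139--1154.

\bibitem{DL} R.~Diestel and I.~Leader, A conjecture concerning a limit of non-Cayley graphs, \emph{J. Algebraic Combin.} \textbf{14} (2001), 17--25.

\bibitem{DK} G.~Duchamp and D.~Krob, The lower central series of the free partially commutative group, \emph{Semigroup Forum} \textbf{45} (1992), 385--394.

\bibitem{EFW} A.~Eskin, D.~Fisher and K.~Whyte, Coarse differentiation of quasi-isometries I: Spaces not quasi-isometric to Cayley graphs, \emph{Ann. of Math. (2)} \textbf{176} (2012), 221--260.

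\bibitem{HPV} A.~Hujdurovi\'c, P.~Poto\v{c}nik and G.~Verret, Three local actions in $6$-valent arc-transitive graphs, arXiv:1807.04810.

\bibitem{PS} P.~Poto\v{c}nik and P.~Spiga, Lifting a prescribed group of automorphisms of graphs, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 3787--3796.

\bibitem{Sab} G.~Sabidussi, Vertex-transitive graphs, \emph{Monatsh. Math.} \textbf{68} (1964), 426--438.

\bibitem{SuXia} N.~Su and B.~Xia, Almost all vertex-transitive graphs and digraphs are Cayley, arXiv:2611.23641.

\bibitem{TT} R.~Tessera and M.~Tointon, A finitary structure theorem for vertex-transitive graphs of polynomial growth, \emph{Combinatorica} \textbf{41} (2021), 263--298.

\bibitem{Trof} V.~I.~Trofimov, Graphs with polynomial growth, \emph{Math. USSR-Sb.} \textbf{51} (1985), 405--417.

\bibitem{Tutte} W.~T.~Tutte, On the symmetry of cubic graphs, \emph{Canad. J. Math.} \textbf{11} (1959), 621--624.

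\bibitem{Woess} W.~Woess, Topological groups and infinite graphs, \emph{Discrete Math.} \textbf{95} (1991), 373--384.

\bibitem{XZ} B.~Xia and S.~Zheng, Asymptotic enumeration of minimally transitive permutation groups, arXiv:2608.25792.

\end{thebibliography}

\end{document}
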